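\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\pf}{\noindent{\bf Proof}. }
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\newcommand{\step}[1]{\medskip\noindent Step #1. }

\begin{document}

\title{Sharp Approximations of Stochastic Partial Differential Equations by Pure Jump Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare a stochastic partial differential equation driven by Brownian motion with the same equation driven by the normalized small jumps of a L\'evy process. We give a necessary and sufficient condition for convergence in law. When the jumps are bounded by $\delta$, we couple the two solutions within a distance of order $\delta\log(1/\delta)$, uniformly in time, and show that this order is optimal. The diffusion coefficient is only assumed to be Lipschitz. The results apply to stochastic Burgers and two-dimensional Navier--Stokes equations.
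\end{abstract}

\section{Introduction}

Gaussian noise in a stochastic partial differential equation (SPDE) often stands for a forcing made of very many small impulses. We ask when this replacement is legitimate and how large an error it makes, for the equation
\begin{equation}\label{eq}
dX_t=[-AX_t+b_1(X_t)+b_2(X_t)]\,dt+\sigma(X_{t-})\,dM_t,\qquad X_0=h\in H,
\end{equation}
in a Gelfand triple $V\subset H\subset V^*$. Here $b_1,\sigma$ are Lipschitz on $H$, and $b_2$ is a nonlinearity of hydrodynamical type. Let $X$ be the solution when $M$ is a real Brownian motion $B$, and let $X^\ep$ be the solution when $M$ is
\begin{equation}\label{noise}
L^\ep_t=\frac1{\alpha(\ep)}\int_0^t\!\int_{|x|\le\ep}x\,\tilde N(ds,dx),\qquad
\alpha(\ep)^2=\int_{|x|\le\ep}x^2\nu(dx),
\end{equation}
where $\tilde N$ is a compensated Poisson random measure with intensity $ds\,\nu(dx)$.

Di Nunno and Zhang \cite{DZ} proved that $X^\ep$ converges in law to $X$ if $\ep/\alpha(\ep)\to0$. They require a compact imbedding $V\subset H$, a subcritical bound on $b_2$, and that $\sigma$ either preserve $V$ or be a limit of $V$-valued maps, uniformly on bounded sets. Navier--Stokes and Brinkman--Forchheimer equations, with more general jump coefficients than ours, were treated in \cite{SZ} and \cite{M}. For the heat equation with space-time white noise, Chong and Delerue \cite{CD} showed that the condition of Asmussen and Rosi\'nski \cite{AR} is necessary and sufficient. These are limit theorems without error bounds. The closest quantitative result we know is due to Fournier \cite[Corollary 3]{F}. For scalar ordinary stochastic equations with a bounded Lipschitz coefficient and jumps bounded by $\delta$, he obtains a uniform error $O(\delta^{1/2-\eta})$ in $L^2$, for every $\eta>0$.

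We first show that the Asmussen--Rosi\'nski condition is necessary and sufficient for (\ref{eq}), with none of the three requirements above (Theorem \ref{iff}). Our main result, Theorem \ref{rate}, is a coupling for which
\[
\sup_{t\le T}|X^\ep_t-X_t|_H=O\big(\delta\log(1/\delta)\big),\qquad \delta=\ep/\alpha(\ep).
\]
This holds in every $L^p$ if $b_2=0$, and in probability for a class of $b_2$ that contains the Burgers and two-dimensional Navier--Stokes nonlinearities. It is the rate of Koml\'os, Major and Tusn\'ady \cite{KMT} for the noise itself, and it improves Fournier's exponent already for $H=\mathbb R$. Under a mild condition on $\nu$, no coupling does better (Theorem \ref{lower}). Some additional hypothesis on $b_2$ is needed for a rate, since under those of \cite{DZ} the convergence can be arbitrarily slow (Proposition \ref{slow}). Our lower bound concerns the uniform norm, and we do not determine the exact order for every $\nu$.

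The difficulty is that a dyadic coupling anticipates the future, while the solution of (\ref{eq}) is not a continuous function of the noise. We therefore change the noise one dyadic scale at a time, through intermediate equations whose errors are martingale differences at that scale. Each of the $O(\log(1/\delta))$ scales costs $O(\delta)$. The coupling of the noises is a variant of that in \cite{KMT}, based on random halving; see \cite{FSWW} for a recent use of this device. Dyadic couplings were applied to numerical schemes with smoother coefficients in \cite{D,FL,CG}. Our lower bound adapts the argument of B\'artfai \cite{Ba}, and Lemma \ref{env} follows the method of Fujita and Kato \cite{FK}.

Section 2 fixes the setting and Section 3 proves the criterion for convergence. Section 4 contains the rate, its optimality and the applications.

\section{Framework}

Let $H$ be a separable Hilbert space with norm $|\cdot|$, let $A\ge1$ be a self-adjoint operator, and put $S_t=e^{-tA}$. Let $H_s$ be the associated scale of spaces, with norms $\|u\|_s=|A^su|$, and set $V=H_{1/2}$, $V^*=H_{-1/2}$. The coercive operators of \cite{DZ} are brought to this form by adding the same multiple of the identity to $A$ and $b_1$. No compactness is assumed. We fix $T>0$ and write $f^*=\sup_{t\le T}|f_t|$ for a path $f$. We use the following conditions.

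\medskip
\noindent{\bf (A.1)} The maps $b_1,\sigma:H\to H$ are Lipschitz.

\medskip
\noindent{\bf (A.2)} The map $b_2:V\to V^*$ is measurable, and there are $\beta<1$ and $C$ such that for $u,v\in V$,

(i) $\la b_2(u),u\ra=0$,

(ii) $\la b_2(u)-b_2(v),u-v\ra\le\beta\|u-v\|_V^2+C(1+\|u\|_V^2+\|v\|_V^2)|u-v|^2$,

(iii) $\|b_2(u)\|_{V^*}\le C|u|\,\|u\|_V$.

\medskip
These follow from (H.1) and (H.2) of \cite{DZ}; condition (iii) is the critical case excluded there. With $F=-A+b_1+b_2$ they give, for some $c>0$,
\begin{equation}\label{mono}
2\la F(u)-F(v),u-v\ra\le-c\|u-v\|_V^2+C(1+\|u\|_V^2+\|v\|_V^2)|u-v|^2 .
\end{equation}

A solution of (\ref{eq}) is a process adapted to the augmented filtration of $M$, with paths in $D([0,T],H)\cap L^2(0,T;V)$, which satisfies the equation in $V^*$. As in \cite{DZ}, the existence of solutions is part of the framework; we need it for $M=L^\ep$ and $M=\sqrt aB$, $0\le a\le1$. By \cite{BLZ} it holds if $b_2$ is hemicontinuous and (ii) is valid without the term $\|u\|_V^2$. Uniqueness follows from Lemma \ref{stab}.

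Assume $0<\alpha(\ep)<\infty$ for small $\ep$. The L\'evy measure $\nu_\ep$ of $L^\ep$ is carried by $\{|x|\le\ep/\alpha(\ep)\}$, and $\int x^2\nu_\ep(dx)=1$. Put
\[
v_\ep(\kappa)=\int_{|x|>\kappa}x^2\nu_\ep(dx).
\]
The Asmussen--Rosi\'nski condition is
\begin{equation}\label{AR}
\lim_{\ep\to0}v_\ep(\kappa)=0\quad\mbox{for every }\kappa>0 .
\end{equation}
It is implied by $\ep/\alpha(\ep)\to0$, and is strictly weaker for some measures with atoms \cite{AR}.

Finally, $\xi_\ep=O_P(r_\ep)$ means that $\lim_{\lambda\to\infty}\limsup_{\ep\to0}P(|\xi_\ep|>\lambda r_\ep)=0$.

\section{Convergence of the pure jump type SPDEs}

We begin with a stochastic Gronwall inequality.

\begin{lemma}\label{stab}
Let $U_t=U_0+\int_0^ta_sds+\mathcal M_t$ be an adapted process with paths in $D([0,T],H)\cap L^2(0,T;V)$. Suppose that $U_0$ is deterministic, $a\in L^2(0,T;V^*)$ a.s., and $\mathcal M$ is a locally square integrable $H$-valued martingale with $\la\mathcal M\ra_t=\int_0^tq_sds$. For $c\ge0$ and a progressive, a.s.\ integrable process $\Gamma\ge0$, put
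\[
\cE_t=\int_0^t\big(2\la a_s,U_s\ra+q_s+c\|U_s\|_V^2-\Gamma_s|U_s|^2\big)ds .
\]
Then for all $K,r,\lambda>0$,
\[
P\Big(\sup_{t\le T}\Big\{|U_t|^2+c\int_0^t\|U_s\|_V^2ds\Big\}>\lambda\Big)
\le P\Big(\int_0^T\Gamma_sds\ge K\Big)+P\Big(\sup_{t\le T}\cE_t\ge r\Big)+\frac{e^K(|U_0|^2+r)}\lambda .
\]
\end{lemma}
\pf Let $\Theta_t=|U_t|^2+c\int_0^t\|U_s\|_V^2ds-\cE_t+r$. By It\^o's formula \cite{GK}, $\Theta_t-\int_0^t\Gamma_s|U_s|^2ds$ is a local martingale. Stop when $\int_0^t\Gamma_sds$ reaches $K$ or $\cE_t$ reaches $r$. Up to that time $\Theta_t\ge|U_t|^2+c\int_0^t\|U_s\|_V^2ds$, so the stopped process $\Theta_t\exp(-\int_0^t\Gamma_sds)$ is a nonnegative supermartingale. Its maximal inequality gives the claim.\qed

We have $2\la F(u),u\ra+|\sigma(u)|^2+\|u\|_V^2\le C(1+|u|^2)$. Hence the lemma and (A.2)(iii) give
\begin{equation}\label{apriori}
(X^\ep)^*+\|X^\ep\|_{L^2(0,T;V)}+\|F(X^\ep)\|_{L^2(0,T;V^*)}=O_P(1).
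\end{equation}

\begin{proposition}\label{cont}
Assume (A.1) and (A.2). If $\ep_n\to0$ and $L^{\ep_n}$ converges in law to $W=\sqrt aB$, $0\le a\le1$, then $X^{\ep_n}$ converges in law in $D([0,T],H)$ to the solution $\bar X$ driven by $W$.
\end{proposition}
\pf Write $L^n,X^n$ for $L^{\ep_n},X^{\ep_n}$. By Skorokhod's theorem we may assume that $L^n\to W$ uniformly, a.s.

\step1 We construct $V$-valued processes $Y^n_t=Y^n_0+\int_0^t\psi^n_sds+\int_0^t\phi^n_sdL^n_s$, adapted to $L^n$ and with deterministic $Y_0^n$, such that in probability
\begin{equation}\label{Yn}
(Y^n-\bar X)^*+\|Y^n-\bar X\|_{L^2(V)}+\|\psi^n-F(\bar X)\|_{L^2(V^*)}+\|\phi^n-\sigma(\bar X)\|_{L^2(H)}\to0 .
\end{equation}
The spectral projection $P_m=1_{[1,m]}(A)$ maps $V^*$ boundedly into $V$. As $m\to\infty$, the triple $(P_m\bar X,P_mF(\bar X),P_m\sigma(\bar X))$ converges a.s.\ to $(\bar X,F(\bar X),\sigma(\bar X))$ in the norms of (\ref{Yn}).

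For fixed $m$, approximate $P_mF(\bar X)$ and $P_m\sigma(\bar X)$ in $L^2(0,T;V)$, in probability, by step processes $\psi(W)$ and $\phi(W)$. We may take their value on each step to be a bounded continuous function of finitely many earlier values of $W$. Then $Y(W)=P_mh+\int\psi(W)ds+\int\phi(W)dW$ approximates $P_m\bar X$ uniformly in $V$, in probability. The integrals are finite sums, so $Y(w),\psi(w),\phi(w)$ are continuous in the path $w$ for the uniform norms. Substituting $w=L^n$ and taking a diagonal sequence gives (\ref{Yn}).

\step2 Let $U=X^n-Y^n$. Denote by $o_n$ any process whose $L^1(0,T)$ norm tends to $0$ in probability. By (\ref{apriori}), (\ref{Yn}) and (\ref{mono}),
\begin{align*}
2\la F(X^n)-\psi^n,U\ra&=2\la F(X^n)-F(\bar X),X^n-\bar X\ra+o_n\\
&\le C(1+\|X^n\|_V^2+\|Y^n\|_V^2)|U|^2+o_n .
\end{align*}
Also $|\sigma(X^n)-\phi^n|^2\le C|U|^2+o_n$. Apply Lemma \ref{stab} in the filtration of $L^n$, with $c=0$ and $\Gamma=C(1+\|X^n\|_V^2+\|Y^n\|_V^2)$. The terms $o_n$ need not be adapted, but $\cE$ is, and we have just shown that $\sup_t\cE_t\to0$ in probability. Hence $U^*\to0$, and so $(X^n-\bar X)^*\to0$, in probability.\qed

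\begin{theorem}\label{iff}
Assume (A.1) and (A.2). If (\ref{AR}) holds, then $X^\ep$ converges in law to $X$ in $D([0,T],H)$. Conversely, this convergence implies (\ref{AR}), unless $\sigma(X)$ vanishes identically a.s.
\end{theorem}
\pf Suppose that the probability measures $x^2\nu_{\ep_n}(dx)$ converge vaguely to the mass $a$ at the origin. The function $(e^{iux}-1-iux)/x^2$ is continuous and vanishes at infinity, so the L\'evy exponents converge to $-au^2/2$. Hence $L^{\ep_n}$ converges in law to $\sqrt aB$ \cite[Corollary VII.3.6]{JS}. Condition (\ref{AR}) says that this happens with $a=1$ along every sequence, so Proposition \ref{cont} gives the first assertion.

For the converse, choose $c>0$ such that $\int_0^T1\{|\sigma(X_s)|>c\}ds>c$ with positive probability. This is an open condition on the path. So the same event for $X^\ep$ has probability bounded away from zero as $\ep\to0$.

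Fix $\kappa>0$, and count the times at which $|\Delta L^\ep_t|>\kappa$ and $|\sigma(X^\ep_{t-})|>c$. Since $X$ is continuous, the count is zero with probability tending to one. Stopping at the first such time shows that the compensator
\[
\nu_\ep(|x|>\kappa)\int_0^T1\{|\sigma(X^\ep_s)|>c\}ds
\]
tends to zero in probability. Thus $\nu_\ep(|x|>\kappa)\to0$, and every vague limit point of $x^2\nu_\ep(dx)$ is a mass $a\le1$ at the origin.

By Proposition \ref{cont}, the solution driven by $\sqrt aB$ then has the law of $X$. For $\varphi\in V$, the quadratic variation of $\la X,\varphi\ra$ therefore equals both $\int\la\sigma(X_s),\varphi\ra^2ds$ and $a$ times this integral. Hence $a=1$, which proves (\ref{AR}).\qed

\section{Rate of the approximations}

For the rate we add one condition.

\medskip
\noindent{\bf (A.3)} The map $b_2$ extends to $H_{1/4}$, and for $u,v\in H_{1/4}$,
\[
\|b_2(u)\|_{V^*}\le C\|u\|_{1/4}^2,\qquad
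\|b_2(u)-b_2(v)\|_{-3/4}\le C(\|u\|_{1/4}+\|v\|_{1/4})\,|u-v| .
\]

\medskip
Most of the work concerns an equation with a globally Lipschitz drift,
\begin{equation}\label{mild}
Y_t=S_th+\int_0^tS_{t-s}b(s,Y_s)ds+\int_0^tS_{t-s}\sigma(Y_{s-})dM_s .
\end{equation}
Here $b:(0,T]\times H\to V^*$ is measurable and
\begin{equation}\label{b}
\begin{aligned}
\|b(t,u)\|_{V^*}&\le g(t)+K|u|, & &g\in L^2(0,T),\quad g(t)\le Kt^{-1/2},\\
\|b(t,u)-b(t,v)\|_{-3/4}&\le\chi(t)|u-v|, & &\chi(t)=K+\tfrac1{20}t^{-1/4}.
\end{aligned}
\end{equation}
We take $K$ larger than $|\sigma(0)|$ and the Lipschitz constant of $\sigma$.

Up to the end of Proposition \ref{core}, $L$ is a centered pure jump L\'evy process with $EL_1^2=1$ and jumps bounded by $\delta$, and $\ell=\log(1/\delta)$. Moments have order $p\ge2$. Constants may depend on $p,T,K,|h|$ and $\|g\|_{L^2}$, and $\delta$ is small in terms of these quantities.

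We recall some standard estimates. By the spectral theorem, for $0\le s\le1$ and integers $m\ge0$,
\begin{equation}\label{spec}
\|A^sS_t\|\le t^{-s},\qquad\|A^{-s}(1-S_t)\|\le t^s,\qquad\|(1-S_t)S_{mt}\|\le\frac1{m+1}.
\end{equation}
Also $|\int_a^tS_{t-s}f_sds|\le\|f\|_{L^2(a,t;V^*)}$. By unitary dilation, the Burkholder--Davis--Gundy inequalities hold for convolutions with $S$ \cite{HS}. In particular
\begin{equation}\label{bdg}
\Big\|\sup_{a\le t\le a+\theta}\Big|\int_a^tS_{t-s}\phi_sdM_s\Big|\Big\|_{L^p}\le C\sqrt\theta\,\sup_s\|\phi_s\|_{L^p}
\end{equation}
if $M$ is a Brownian motion, or if $M=L$ and $\theta\ge\delta^2$.

On a grid $t_k=k\theta$, the \emph{block terms} of a process $\cN$ with $\cN_0=0$ are $n_k(t)=\cN_t-S_{t-t_k}\cN_{t_k}$, $t\in I_k=(t_k,t_{k+1}]$. Let $n_k^*=\sup_{I_k}|n_k|$. If the $n_k(t_{k+1})$ are martingale differences, the same dilation gives
\begin{equation}\label{block}
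\Big\|\sup_{s\le t}|\cN_s|\Big\|_{L^p}\le C\Big(\sum_{t_k<t}\|n_k^*\|_{L^p}^2\Big)^{1/2}.
\end{equation}

Finally, suppose that a bounded function $\phi\ge0$ satisfies
\begin{equation}\label{gron}
\phi(t)\le a+\int_0^t(t-s)^{-3/4}\chi(s)\phi(s)ds+C\Big(\int_0^t\phi^2ds+\theta\sum_{t_k<t}\phi(t_k)^2\Big)^{1/2}
\end{equation}
with $\theta$ small. Then $\phi\le C'a$. To see this, estimate $\sup_te^{-\gamma t}\phi(t)$ for large $\gamma$, using $\frac1{20}\int_0^t(t-s)^{-3/4}s^{-1/4}ds<\frac14$.

These estimates show that (\ref{mild}) has a unique solution, with all moments, by contraction on short intervals. Its drift lies in $L^2(0,T;V^*)$. So it is also a variational solution, and $E\int_0^T\|Y_t\|_V^2dt\le C$.

\medskip
We now couple the noises. Let $\xi$ have distribution function $G$, and let $U$ be an independent uniform variable. We call
\[
Z=\Phi^{-1}\big((1-U)G(\xi-)+UG(\xi)\big)
\]
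the \emph{normal transform} of $\xi$. It is a standard normal variable.

\begin{lemma}\label{tus}
Let $\xi$ be centered, with variance $s^2$ and cumulants $|\gamma_n|\le n!\,s^2\delta^{n-2}$, $n\ge3$. Then $|\xi-sZ|\le C\delta(1+Z^2)$, with an absolute constant $C$.
\end{lemma}
\pf We may take $s=1$, replacing $\delta$ by $\tau=\delta/s$. By symmetry it suffices to consider a value $y\ge0$ of $\xi$. With $\bar\Phi=1-\Phi$ we have $1-G(y)\le\bar\Phi(Z)\le1-G(y-)$. We use Cram\'er's theorem in the form of \cite[Lemma 2.3]{SS}: there are absolute constants $c_1<1$ and $C$ such that, if $\tau\le c_1$ and $0\le y\le c_1/\tau$, both of these tails lie within a factor $\exp(C\tau(1+y^3))$ of $\bar\Phi(y)$.

In this range, $|\log\bar\Phi(Z)-\log\bar\Phi(y)|\le C\tau(1+y^3)\le Cc_1(1+y^2)$. The derivative of $-\log\bar\Phi$ is at least $c(1+y)$ on $[y/2-1,\infty)$. If $c_1$ is taken small enough, this forces first $Z\ge y/2-1$, and then $|Z-y|\le C\tau(1+y^2)\le C\tau(1+Z^2)$.

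Outside this range, use $\log Ee^{\lambda\xi}\le\frac32\lambda^2$ with $\lambda=c_1/(3\tau)$. Chernoff's bound and $-\log\bar\Phi(Z)\le C(1+Z^2)$ give $y\le c_1/(2\tau)+C\tau(1+Z^2)$. Since $y>c_1/\tau$ or $\tau>c_1$, both $1/\tau$ and $y$ are at most $C\tau(1+Z^2)$. So is $|Z|\le\tau Z^2+1/\tau$.\qed

Let $\cI_j$ be the partition of $(0,T]$ into intervals of length $\theta_j=T2^{-j}$. For a dyadic interval $I$, let $I^-,I^+$ be its left and right halves and $L(I)$ the increment of $L$. Let $\Pi_I$ be the collection of the sizes $x_i$ of the jumps in $I$, with their times forgotten, and put $Q_I=\sum x_i^2$. Given $\Pi_I$, the jump times are independent and uniform. The compensators of the two halves cancel, so
\[
R_I=L(I^-)-L(I^+)
\]
is, conditionally on $\Pi_I$, the Rademacher series $\sum\pm x_i$.

Attach independent uniform variables $U_I,U_I'$ to every $I$. Let $G_I/\sqrt{|I|}$ be the normal transform of $L(I)$, formed with $U'_I$. Let $Z_I$ be the normal transform of $R_I$ under its conditional law given $\Pi_I$, formed with $U_I$. Put
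\[
\zeta_I=L(I)-G_I,\qquad\xi_I=R_I-\sqrt{|I|}\,Z_I .
\]

Let $\mathcal G_j$ be generated by the $\Pi_I$ with $I\in\cI_j$, the $U_I$ of levels less than $j$, and all the $U'_I$. These $\sigma$-fields increase. Given $\mathcal G_j$, the $Z_I$ with $I\in\cI_j$ are independent standard normal variables, and they are $\mathcal G_{j+1}$-measurable. Hence the $Z_I$ of all levels $\ge j$ are i.i.d.\ and independent of $\mathcal G_j$. By L\'evy's construction, there is therefore a Brownian motion $W^j$ with
\[
W^j(I)=G_I\quad(I\in\cI_j),\qquad W^j(I^-)-W^j(I^+)=\sqrt{|I|}\,Z_I\quad(I\mbox{ of level}\ge j).
\]

Choose $j_0<j_1<J$ with
\[
\tfrac12\ell^{-2}<\theta_{j_0}\le\ell^{-2},\qquad\delta^2\ell\le\theta_{j_1}<2\delta^2\ell,\qquad\delta^2\le\theta_J<2\delta^2 ,
\]
so that $J\le C\ell$. Our Brownian motion is $B=W^{j_0}$. The intermediate noises are
\[
M^j_t=W^j_t+\sum_{I\in\cI_j,\ I\subset(0,t]}\zeta_I\quad(j_0\le j\le J),\qquad M^{J+1}=L .
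\]
Note that $M^j=L$ on the grid of level $j$.

\begin{lemma}\label{kmt}
If $I$ has level at most $J$, then $\|\zeta_I\|_{L^p}+\|\xi_I\|_{L^p}\le C\delta$. Moreover $\|(L-M^{j_0})^*\|_{L^p}\le C\delta\ell$.
\end{lemma}
\pf Lemma \ref{tus} applies to $L(I)$. It applies conditionally to $R_I$, because $|\log\cosh z|\le1$ for complex $|z|\le1$. Since $|\sqrt{Q_I}-\sqrt{|I|}|\le|Q_I-|I||/\sqrt{|I|}$, we get
\[
|\zeta_I|\le C\delta\Big(1+\frac{G_I^2}{|I|}\Big),\qquad|\xi_I|\le C\delta(1+Z_I^2+\eta_I^2),\qquad\eta_I:=\frac{Q_I-|I|}{\delta\sqrt{|I|}} .
\]
By Bernstein's inequality, a compensated Poisson integral with deterministic integrand, variance $v$ and jumps at most $c$ has $L^q$ norm at most $C(\sqrt{qv}+qc)$, with $C$ absolute. For $Q_I-|I|$ we have $v\le\delta^2|I|$ and $c\le\delta^2$. This proves the first assertion.

For the second we work in $L^q$ with $q=\ell$, where taking a maximum of $C^\ell$ variables costs only a constant factor. The partial sums of the $\zeta_I$, $I\in\cI_{j_0}$, have a maximum of order $\delta\theta_{j_0}^{-1/2}\le C\delta\ell$ in $L^p$. The largest oscillation of $L$ or $B$ over an interval of $\cI_{j_1}$ is of order $\sqrt{q\theta_{j_1}}+q\delta\le C\delta\ell$ in $L^q$. On the grid of level $j_1$, the process $L-B$ is the linear interpolation of the above partial sums, plus tent functions of height $\xi_I/2$ on the intervals of levels $j_0,\dots,j_1-1$. It thus suffices to show, for each nested chain $I(j)\in\cI_j$, $j_0\le j<j_1$, that
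\[
\Big\|\sum_j\big(Z_{I(j)}^2+\eta_{I(j)}^2\big)\Big\|_{L^q}\le C\ell .
\]

For the $Z$'s this is a chi-square estimate. For a unit vector $(a_j)$, the sum $\sum_ja_j\eta_{I(j)}$ is a compensated Poisson integral. Its variance is at most $\sum_{i,j}|a_ia_j|2^{-|i-j|/2}\le C$, and its jumps are at most $\delta\sum_{j<j_1}\theta_j^{-1/2}\le C\ell^{-1/2}$. So its $L^{2q}$ norm is at most $C\sqrt\ell$. Taking the maximum over a $\frac12$-net of the unit sphere, with at most $5^J$ points, gives $\|(\sum_j\eta_{I(j)}^2)^{1/2}\|_{L^{2q}}\le C\sqrt\ell$.\qed

Let $Y$ and $Y^{J+1}$ solve (\ref{mild}) with $M=B$ and $M=L$. Denote their stochastic convolutions by $\cN$ and $\cN^{J+1}$. For $j_0\le j\le J$ define $Y^j$, one interval at a time, by
\begin{align*}
Y^j_t&=S_th+\int_0^tS_{t-s}b(s,Y^j_s)ds+\cN^j_t,\\
\cN^j_t&=\int_0^tS_{t-s}\sigma(Y^j_s)dW^j_s+\sum_{(a,c]\in\cI_j,\ c\le t}S_{t-c}\,\sigma(Y^j_a)\,\zeta_{(a,c]} .
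\end{align*}
The It\^o integral is taken in the filtration of $(W^j,M^j)$, in which $W^j$ is a Brownian motion. The correction $\zeta_I$ acts at the end of $I$, with a coefficient frozen at the beginning of $I$. This keeps it centered.

In the next two lemmas we fix $j_0\le j\le J$ and use the grid with $\theta=\theta_j$. Put $g_k=\|g\|_{L^2(I_k)}$. Let $\mathcal H_k$ be generated by $L$ on $[0,t_k]$ and the uniform variables attached to subintervals of $(0,t_k]$. Write $\|\cdot\|_{p,k}$ for the conditional $L^p$ norm given $\mathcal H_k$. The increments of the noises of levels $j$ and $j+1$ inside $I_k$ are independent of $\mathcal H_k$ and i.i.d.\ in $k$. Consequently the block terms of both $\cN^j$ and $\cN^{j+1}$, evaluated at $t_{k+1}$, are martingale differences for $(\mathcal H_k)$.

\begin{lemma}\label{reg}
Let $y$ be $Y^j$ or $Y^{j+1}$, and let $x=y_{t_k}$. Then
\begin{gather}
\Big\|\sup_{t\in I_k}|y_t-S_{t-t_k}x|\Big\|_{p,k}\le C\big(g_k+\sqrt\theta(1+|x|)\big),\label{loc}\\
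\sup_t\|y_t\|_{L^p}\le C,\qquad\sum_k\|(1-S_\theta)y_{t_k}\|_{L^p}^2\le C.\label{sq}
\end{gather}
Moreover, there is a random variable $\Xi\ge Y^*$ with $\|\Xi\|_{L^p}\le C$ such that
\begin{equation}\label{hol}
|Y_t-Y_s|\le\Xi\Big(\frac{t-s}s\Big)^{1/4},\qquad0<s<t\le T .
\end{equation}
\end{lemma}
\pf Let $n_k$ be the block terms of the stochastic part of $y$, and let $\bar y$ be the supremum of $|y|$ over $[t_k,t_{k+1}]$. By (\ref{bdg}), Lemma \ref{kmt} and $\delta\le\sqrt\theta$, we have $\|n_k^*\|_{p,k}\le C\sqrt\theta(1+\|\bar y\|_{p,k})$. The drift contributes at most $g_k+K\sqrt\theta\,\bar y$ over $I_k$. Since $\theta\le\ell^{-2}$ is small, we get $\|\bar y\|_{p,k}\le C(1+|x|)$, and hence (\ref{loc}). The first part of (\ref{sq}) now follows from (\ref{block}) and (\ref{gron}).

For the second part, write
\[
y_{t_k}=S_{t_k}h+\sum_{i<k}S_{(k-1-i)\theta}\big(d_i+n_i(t_{i+1})\big),\qquad d_i=\int_{I_i}S_{t_{i+1}-s}b(s,y_s)ds .
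\]
The bound $\|(1-S_\theta)S_rA^{1/2}\|\le C\theta r^{-3/2}$ gives
\[
|(1-S_\theta)S_{m\theta}d_i|\le C(m+1)^{-3/2}\|b(\cdot,y)\|_{L^2(I_i;V^*)}
\]
for $m\ge1$; the case $m=0$ is the energy bound stated after (\ref{spec}). With (\ref{spec}) and Burkholder's inequality we obtain
\[
\|(1-S_\theta)y_{t_k}\|_{L^p}\le\frac{|h|}{k+1}+C\sqrt\theta+C\sum_{i<k}(k-i)^{-3/2}g_i .
\]
The right side is bounded in $l^2$, by Young's inequality.

For (\ref{hol}), note that $Y^*$ has all moments and $\|b(r,Y_r)\|_{V^*}\le C(1+Y^*)r^{-1/2}$. By (\ref{spec}), the increment of $Y-\cN$ between $s$ and $t$ is at most $C(1+Y^*)$ times
\[
(t-s)^{1/4}\Big(s^{-1/4}+\int_0^s(s-r)^{-3/4}r^{-1/2}dr\Big)+\int_s^t(t-r)^{-1/2}r^{-1/2}dr\le C\Big(\frac{t-s}s\Big)^{1/4}.
\]
Also $\|(1-S_{t-s})S_r\|\le1\wedge\frac{t-s}r$ gives $\|\cN_t-\cN_s\|_{L^q}\le C_q\sqrt{t-s}$ for all $q$. Kolmogorov's criterion completes the proof.\qed

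We next separate the linear part of $\cN^{j+1}-\cN^j$. The process $D=M^{j+1}-M^j$ is centered and vanishes on the grid. Let $D_i^*=\sup_{I_i}|D|$; these variables are i.i.d.

If $j<J$, then $W^j$ and $W^{j+1}$ have the same bridges on the halves of $I=I_i$. Thus $\psi=W^{j+1}-W^j$ is linear on each half, with increment $\frac12(\zeta_I\mp\xi_I)-\zeta_{I^\pm}$ on $I^\pm$. The total variations of $\psi$ and $D$ on $I$ are therefore at most $C\Delta_I$, where
\[
\Delta_I=|\zeta_I|+|\zeta_{I^-}|+|\zeta_{I^+}|+|\xi_I| .
\]
If $j=J$, we use $\theta<2\delta^2$ instead. In both cases $\|D^*_i\|_{L^p}\le C\delta$.

Define the operators $\cT_i(t)=\int_{I_i\cap(0,t]}S_{t-s}\,dD_s$ pathwise, by the spectral theorem and integration by parts. Let $t\in I_k$. For $i<k$, the symbol of $\cT_i(t)$ is $-\int_{I_i}\lambda e^{-\lambda(t-s)}D_sds$. For $i=k$, it is $D_t-\int_{t_k}^t\lambda e^{-\lambda(t-s)}D_sds$. Hence
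\begin{equation}\label{T}
\|\cT_i(t)\|\le\frac{2D_i^*}{k-i+1},\qquad i\le k .
\end{equation}
Set
\[
\Lambda^j_t=\sum_{i\le k}\cT_i(t)\sigma(Y^j_{t_i}),\qquad\cR^j=\cN^{j+1}-\cN^j-\Lambda^j .
\]
The terms of $\Lambda^j_t$ are martingale differences, so (\ref{T}) and (\ref{sq}) give
\begin{equation}\label{Lam}
\sup_t\|\Lambda^j_t\|_{L^p}\le C\delta .
\end{equation}
The block terms $\rho_k$ of $\cR^j$, evaluated at $t_{k+1}$, are martingale differences as well. The following estimate for them is the key step.

\begin{lemma}\label{key}
Let $x=Y^j_{t_k}$, $x'=Y^{j+1}_{t_k}$ and $m=1+|x|+|x'|$. Then
\[
\|\rho_k^*\|_{p,k}\le C\sqrt\theta\,|x'-x|+C\delta\big(|(1-S_\theta)x|+g_k+\sqrt\theta\,m\big).
\]
\end{lemma}
\pf Condition on $\mathcal H_k$, and write $I=I_k$, $y=Y^j$, $y'=Y^{j+1}$, $W=W^j$. All suprema in this proof are over $[t_k,t_{k+1}]$. By (\ref{loc}), for every $q$,
\begin{equation}\label{osc}
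\big\|\sup|y-x|+\sup|y'-x|\big\|_{q,k}\le C_q\big(|x'-x|+|(1-S_\theta)x|+g_k+\sqrt\theta\,m\big).
\end{equation}
If $j=J$, then
\[
\rho_k(t)=\int_{t_k}^tS_{t-s}(\sigma(y'_{s-})-\sigma(x))dL_s-\int_{t_k}^tS_{t-s}(\sigma(y_s)-\sigma(x))dW_s .
\]
Apply (\ref{bdg}) to each integral in its own filtration. The claim follows from (\ref{osc}) and $\sqrt\theta\le2\delta$. From now on let $j<J$.

\step1 We find a common filtration. Let $\mathcal K$ be generated by $\Pi_{I^\pm},U_I,U'_I$ and $U'_{I^\pm}$. It determines $W(I^\pm)$, the increments of $\psi$ in $I$, and $\zeta_I,\zeta_{I^\pm}$. It is independent of the bridges of $W$ on $I^\pm$. Both $y$ and $y'$ are adapted to the filtration generated by $\mathcal K$ and the increments of $W$ from time $t_k$. In this filtration
\[
dW_s=d\beta_s+u_sds,\qquad u_s=\frac{W_{c(s)}-W_s}{c(s)-s},
\]
where $\beta$ is a Brownian motion and $c(s)$ is the right end of the half containing $s$. The It\^o integrals defining $y$ and $y'$ are limits of Riemann sums, so they do not change under this enlargement.

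Since $u_s$ is centered normal with variance $1/(c(s)-s)$, the variable $\mathcal U=\int_I|u_s|ds$ satisfies $\|\mathcal U\|_{L^q}\le C\sqrt{q\theta}$ with $C$ absolute. In particular
\begin{equation}\label{U}
P\big(\mathcal U\ge1/(8K)\big)\le Ce^{-c/\theta}\le Ce^{-c\ell^2}.
\end{equation}

The correction $\sigma(x)\zeta_I$ cancels in $\rho_k$, and we are left with
\begin{equation}\label{rho}
\rho_k(t)=\int_{t_k}^tS_{t-s}(\sigma(y'_s)-\sigma(y_s))(d\beta_s+u_sds)+r_t .
\end{equation}
Here $r_t$ consists of $\int_{t_k}^tS_{t-s}(\sigma(y'_s)-\sigma(x))d\psi_s$ and the two corrections of $y'$, with $\sigma(x)$ subtracted from their coefficients. Thus
\begin{equation}\label{r}
\sup|r|\le C\Delta_I\sup|y'-x| .
\end{equation}

\step2 We show that $w=y'-y$ satisfies, for every $q$,
\begin{equation}\label{w}
\big\|\sup|w|\big\|_{q,k}\le C_q(|x'-x|+\delta m).
\end{equation}
We have
\[
w_t=S_{t-t_k}(x'-x)+\int_{t_k}^tS_{t-s}\big(b(s,y'_s)-b(s,y_s)\big)ds+\rho_k(t)+\cT_k(t)\sigma(x).
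\]
Let $\tau$ be the time at which $\int_{t_k}^t|u_s|ds$ reaches $1/(8K)$, or $t_{k+1}$ if it does not. Put $\bar w=\sup_{t\le\tau}|w_t|$. By (\ref{b}), (\ref{bdg}), (\ref{T}), (\ref{rho}) and (\ref{r}),
\[
\|\bar w\|_{q,k}\le|x'-x|+\Big(\frac14+4K\theta^{1/4}+\frac18+C\sqrt\theta\Big)\|\bar w\|_{q,k}+C\delta m .
\]
The bracket is less than $\frac12$, so $\bar w$ obeys the bound (\ref{w}). By (\ref{U}), (\ref{loc}) and H\"older's inequality, the event $\{\tau<t_{k+1}\}$ contributes at most $Cme^{-c\ell^2/(2q)}\le C\delta m$. This proves (\ref{w}).

\step3 By (\ref{rho}), (\ref{r}) and H\"older's inequality,
\[
\|\rho_k^*\|_{p,k}\le C\sqrt\theta\,\big\|\sup|w|\big\|_{2p,k}+C\delta\,\big\|\sup|y'-x|\big\|_{2p,k}.
\]
Insert (\ref{w}) and (\ref{osc}), and use $\delta\le\sqrt\theta$.\qed

\begin{proposition}\label{core}
Assume (\ref{b}), and let $\sigma$ be Lipschitz. For the above coupling of $L$ and $B$, every $p\ge2$ and all sufficiently small $\delta$,
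\[
\|(Y^{J+1}-Y)^*\|_{L^p}\le C\delta\log(1/\delta).
\]
\end{proposition}
\pf The proof has three steps.

\step1 We compare consecutive levels. Let $\phi(t)=\|Y^{j+1}_t-Y^j_t\|_{L^p}$. By (\ref{block}), Lemma \ref{key} and (\ref{sq}),
\[
\Big\|\sup_{s\le t}|\cR^j_s|\Big\|_{L^p}\le C\delta+C\Big(\theta\sum_{t_k<t}\phi(t_k)^2\Big)^{1/2}.
\]
Together with (\ref{Lam}), this shows that $\phi$ satisfies (\ref{gron}) with $a=C\delta$. Hence
\begin{equation}\label{level}
\sup_t\|Y^{j+1}_t-Y^j_t\|_{L^p}+\|(\cR^j)^*\|_{L^p}\le C\delta .
\end{equation}

The processes $Y^{j_0}$ and $Y$ are driven by the same Brownian motion. By (\ref{block}), the supremum of the sum of the corrections in $\cN^{j_0}$ has $L^p$ norm at most $C\delta\theta_{j_0}^{-1/2}\le C\delta\ell$. Using (\ref{gron}) again, and then summing (\ref{level}) over the levels, we get
\begin{equation}\label{top}
\|(\cN^{j_0}-\cN)^*\|_{L^p}\le C\delta\ell,\qquad\max_j\sup_t\|Y^j_t-Y_t\|_{L^p}\le C\delta\ell .
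\end{equation}

\step2 We prove that
\begin{equation}\label{sumL}
\Big\|\Big(\sum_{j=j_0}^J\Lambda^j\Big)^*\Big\|_{L^p}\le C\delta\ell .
\end{equation}
Bounding the supremum of each $\Lambda^j$ separately would lose a further logarithm. Instead we replace every coefficient $\sigma(Y^j_{t_i})$ by the same vector $\sigma(Y_t)$. The sum over $j$ then telescopes to
\[
\Big(\int_{(0,t]}S_{t-s}\,d(L-M^{j_0})_s\Big)\sigma(Y_t).
\]
Its norm is at most $2(L-M^{j_0})^*|\sigma(Y_t)|$, which is controlled by Lemma \ref{kmt}.

By (\ref{T}) and (\ref{hol}), the error of this replacement at level $j$ and time $t\in I_k$ is at most
\[
C\sum_{i\le k}\frac{D_i^*\,|Y^j_{t_i}-Y_{t_i}|}{k-i+1}+C\,\Xi\sum_{i\le k}\frac{D_i^*}{(k-i+1)^{3/4}(i+1)^{1/4}} .
\]
For every $k$, the first sum is at most $C(\sum_i(D_i^*)^2|Y^j_{t_i}-Y_{t_i}|^2)^{1/2}$, where $i$ now runs over the whole grid. By (\ref{top}) in $L^{2p}$, this has $L^p$ norm at most $C\delta^2\ell\,\theta_j^{-1/2}$. These bounds add up over $j$ to at most $C\delta\ell$.

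By H\"older's inequality with exponents $5$ and $5/4$, the second sum is at most
\[
C\Big(\frac1{k+1}\sum_{i\le k}(D_i^*)^5\Big)^{1/5}.
\]
Averages of i.i.d.\ variables form a reversed martingale. So by Doob's inequality the supremum over $k$ has $L^{2p}$ norm at most $C\delta$. There are at most $C\ell$ levels, and (\ref{sumL}) follows.

\step3 We have $\cN^{J+1}-\cN=\cN^{j_0}-\cN+\sum_j\Lambda^j+\sum_j\cR^j$. By (\ref{level})--(\ref{sumL}), $\|(\cN^{J+1}-\cN)^*\|_{L^p}\le C\delta\ell$. Finally (\ref{gron}), applied path by path, gives $(Y^{J+1}-Y)^*\le C(\cN^{J+1}-\cN)^*$.\qed

To truncate $b_2$, we need a deterministic envelope for the Brownian solution.

\begin{lemma}\label{env}
Assume (A.1)--(A.3). There is a continuous deterministic function $\omega\ge0$ on $(0,T]$, with $\omega\in L^4(0,T)$ and $t^{1/4}\omega(t)\to0$ as $t\to0$, such that
\[
\sup_{0<t\le T}\big(\|X_t\|_{1/4}-2\omega(t)\big)<\infty\quad\mbox{a.s.}
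\]
\end{lemma}
\pf For $y\in H$ put $f_y(s)=\|S_sy\|_{1/4}$ and $\omega_y(t)=t^{-3/8}\sup_{s\le t}s^{3/8}f_y(s)$. By (\ref{spec}), $t^{1/4}\omega_y(t)\le|y|$. The inequality $\|u\|_{1/4}^2\le|u|\,\|u\|_V$ gives $\int_0^\infty f_y^4\le|y|^4$. Since $f_y$ is decreasing,
\[
\omega_y(t)^4\le\tfrac32t^{-3/2}\int_0^ts^{1/2}f_y(s)^4ds,
\]
and so $\|\omega_y\|_{L^4}\le C|y|$. The map $y\mapsto\omega_y$ is sublinear, and $\omega_y$ is bounded when $y\in H_{1/4}$. Therefore $\sup_{t\le\tau}t^{1/4}\omega_y(t)+\|\omega_y\|_{L^4(0,\tau)}\to0$ as $\tau\to0$, uniformly for $y$ in compact subsets of $H$. We take $\omega=\omega_h$.

Write $X=v+z$, where $v_t=S_th+\int_0^tS_{t-s}b_2(X_s)ds$. The path $v$ is continuous in $H$. By the factorization method \cite{DPZ}, $\bar z=\sup_t\|z_t\|_{1/4}$ is finite a.s.

Fix $s_0\in[0,T)$, and put $f(t)=\|X_{s_0+t}\|_{1/4}$ and $w=2(\omega_{v_{s_0}}+\bar z)$. Then $f\in L^4$, and by (A.3),
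\[
f(t)\le\tfrac12w(t)+C\int_0^t(t-s)^{-3/4}f(s)^2ds .
\]
Since $t^{3/8}w(t)$ is nondecreasing,
\[
C\int_0^t(t-s)^{-3/4}w(s)^2ds\le C'w(t)\sup_{s\le t}s^{1/4}w(s)\le\tfrac12w(t)
\]
for $t\le\tau$, where $\tau>0$ is random but independent of $s_0$. Thus $d=(f-w)^+$ satisfies
\[
d(t)\le C\int_0^t(t-s)^{-3/4}(f+w)(s)\,d(s)\,ds .
\]
The Hardy--Littlewood--Sobolev inequality gives $\|d\|_{L^4}\le C\|f+w\|_{L^4}\|d\|_{L^4}$ on $(0,\tau\wedge(T-s_0))$. After decreasing $\tau$, again independently of $s_0$, we conclude that $d=0$ almost everywhere there. The last display then gives $d=0$ everywhere.

Taking $s_0=0$ yields $\|X_t\|_{1/4}\le2\omega(t)+2\bar z$ for $t\le\tau$. Taking $s_0=t-\tau$ yields $\|X_t\|_{1/4}\le2\tau^{-1/4}v^*+2\bar z$ for $t>\tau$.\qed

\begin{theorem}\label{rate}
Assume (A.1)--(A.3). Let $\delta=\delta(\ep)\to0$ be such that $v_\ep(\delta)\to0$. There are couplings of $L^\ep$ and $B$, not depending on the equation, for which
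\[
\sup_{t\le T}|X^\ep_t-X_t|=O_P\big(\delta\log(1/\delta)+v_\ep(\delta)^{1/2}\big).
\]
In particular, if $\delta=\ep/\alpha(\ep)\to0$, the error is $O_P(\delta\log(1/\delta))$. If in addition $b_2=0$, then for every $p\ge2$ and all sufficiently small $\ep$,
\[
\Big(E\sup_{t\le T}|X^\ep_t-X_t|^p\Big)^{1/p}\le C_p\,\delta\log(1/\delta).
\]
\end{theorem}

A function $\delta(\ep)$ as in the theorem exists exactly when (\ref{AR}) holds. So we obtain a rate in the whole range given by Theorem \ref{iff}.

\medskip
\pf The last assertion is Proposition \ref{core} with $b=b_1$ and $L=L^\ep$. In general, put $v=v_\ep(\delta)$. Let $L$ be $(1-v)^{-1/2}$ times the compensated sum of the jumps of $L^\ep$ of size at most $\delta$. For small $\ep$ its jumps are bounded by $2\delta$, and $EL_1^2=1$, $E(L^\ep_1-L_1)^2\le2v$. Construct $B$ from $L$ as above.

\step1 We truncate the drift. Let $\bar\omega=n+4\omega$ and
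\[
\Omega_n=\{\|X_t\|_{1/4}\le\bar\omega(t)/2\mbox{ for all }t\in(0,T]\}.
\]
The probability of $\Omega_n$ does not depend on $\ep$, and tends to $1$ as $n\to\infty$ by Lemma \ref{env}. So it suffices to prove the bound on $\Omega_n$ for fixed $n$.

Let $\pi_t$ be the nearest point projection in $H$ onto the closed convex set $\{\|u\|_{1/4}\le\bar\omega(t)\}$. It is $1$-Lipschitz in $H$. By (A.3) and the properties of $\omega$, the drift
\[
b(t,u)=b_1(u)+b_2(\pi_tu)
\]
satisfies (\ref{b}) with $g=C(1+\bar\omega^2)$. Let $Y^\ep$ and $Y$ solve (\ref{mild}) with this drift, driven by $L$ and $B$ respectively. The process $X$ solves the same equation as $Y$ until it first leaves these convex sets. By uniqueness up to that time, $X=Y$ on $\Omega_n$. Proposition \ref{core} therefore gives
\begin{equation}\label{YX}
(Y^\ep-X)^*1_{\Omega_n}=O_P(\delta\log(1/\delta)).
\end{equation}

\step2 We estimate the residual $f_t=b_2(Y^\ep_t)-b_2(\pi_tY^\ep_t)$. It vanishes unless $\|Y^\ep_t\|_{1/4}>\bar\omega(t)$. In that case, on $\Omega_n$, we have $\|Y^\ep_t\|_{1/4}\le2\|Y^\ep_t-X_t\|_{1/4}$. Hence on $\Omega_n$,
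\[
\|f_t\|_{V^*}\le C\|Y^\ep_t-X_t\|_{1/4}^2\le C|Y^\ep_t-X_t|\,\|Y^\ep_t-X_t\|_V .
\]
Both processes are $O_P(1)$ in $L^2(0,T;V)$. So by (\ref{YX}),
\[
\|f\|_{L^2(0,T;V^*)}1_{\Omega_n}=O_P(\delta\log(1/\delta)).
\]

\step3 We apply Lemma \ref{stab} to $U=X^\ep-Y^\ep$ in the filtration of $L^\ep$. Here $a=F(X^\ep)-F(Y^\ep)+f$ and $q\le C|U|^2+4v|\sigma(Y^\ep)|^2$. Take $c=0$ and $\Gamma=C(1+\|X^\ep\|_V^2+\|Y^\ep\|_V^2)$, so that $\int_0^T\Gamma_sds=O_P(1)$. By (\ref{mono}) and Young's inequality,
\[
\sup_t\cE_t\le C\|f\|^2_{L^2(0,T;V^*)}+Cv\big(1+(Y^\ep)^*\big)^2 .
\]
Write $r_\ep=\delta\log(1/\delta)+v^{1/2}$. Lemma \ref{stab}, with $r$ a large multiple of $r_\ep^2$, gives
\[
\lim_{\lambda\to\infty}\limsup_{\ep\to0}P(U^*>\lambda r_\ep)\le1-P(\Omega_n).
\]
Combine this with (\ref{YX}) and let $n\to\infty$.\qed

The rate is attained whenever a fixed fraction of the variance comes from jumps comparable to the largest ones.

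\begin{theorem}\label{lower}
Assume (A.1), (A.2), $\sigma(h)\ne0$ and $\delta=\ep/\alpha(\ep)\to0$. Suppose that $\limsup_{\ep\to0}\alpha(\kappa\ep)/\alpha(\ep)<1$ for some $\kappa\in(0,1)$. Then there is $c>0$ such that, for any couplings of $X^\ep$ and $X$,
\[
P\Big(\sup_{t\le T}|X^\ep_t-X_t|\ge c\,\delta\log(1/\delta)\Big)\to1 .
\]
\end{theorem}
\pf Let $\ell=\log(1/\delta)$, and choose $\varphi\in V$ with $\la\sigma(h),\varphi\ra=1$. For a small $\eta>0$, consider the consecutive intervals of length $\theta=\eta\delta^2\ell$ in $(0,\delta^{1/2}]$. Their number is of order $\delta^{-3/2}/\ell$. We compare the increments of $\la X,\varphi\ra$ and $\la X^\ep,\varphi\ra$ over these intervals.

By (\ref{apriori}) and the Cauchy--Schwarz inequality, the drifts contribute $O_P(\sqrt\theta)$, uniformly over the intervals. This is negligible compared with $\delta\ell$. By Theorem \ref{iff}, with probability tending to one the integrands $\la\sigma(X_s),\varphi\ra$ and $\la\sigma(X^\ep_{s-}),\varphi\ra$ stay in $[\frac12,2]$ up to time $\delta^{1/2}$. So we may truncate them to this range.

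On each interval, the Brownian integral exceeds $4\sqrt\eta\,\delta\ell$ in absolute value with probability at most $2\delta^2$. Thus, with probability tending to one, all the increments of $\la X,\varphi\ra$ are at most $5\sqrt\eta\,\delta\ell$ in absolute value.

By assumption, one of the sets $\pm(\kappa\delta,\delta]$ has $x^2\nu_\ep$-mass at least some $c_0>0$. Say it is the positive one, and call the jumps in this set large. The number of large jumps in one interval is Poisson, with mean $\mu\in[c_0\eta\ell,\kappa^{-2}\eta\ell]$. It equals $n=\lceil\eta^{1/4}\ell\rceil$ with probability at least $e^{-\mu}(\mu/n)^n$, which exceeds $\delta$ if $\eta$ is small. So with probability tending to one, some interval contains at least $n$ large jumps.

On the first such interval, the compensated large jumps contribute at least
\[
\tfrac12\kappa\delta n-2\delta\mu\ge\big(\tfrac12\kappa\eta^{1/4}-2\kappa^{-2}\eta\big)\delta\ell\ge7\sqrt\eta\,\delta\ell
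\]
for small $\eta$. The rest of the noise remains a martingale when all large jumps are revealed at time zero. Its contribution on this interval therefore has second moment at most $4\theta$, and is negligible. Hence, with probability tending to one, $\la X^\ep,\varphi\ra$ has an increment of absolute value at least $6\sqrt\eta\,\delta\ell$.

Each of the two conclusions concerns only one of the processes. Under any coupling they give $2|\varphi|(X^\ep-X)^*\ge\sqrt\eta\,\delta\ell$ with probability tending to one.\qed

The next result shows that (A.3) cannot simply be dropped.

\begin{proposition}\label{slow}
Fix $\nu$ and a positive function $r(\ep)\to0$. There are coefficients satisfying (A.1), (A.2) and the hypotheses (H.1)--(H.4) of \cite{DZ}, and a sequence $\ep_k\to0$, such that $P\big((X^{\ep_k}-X)^*\ge k\,r(\ep_k)\big)\to1$ for any couplings.
\end{proposition}
\pf For a noise $M$, put
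\[
O_\lambda(M)=\int_0^T1\wedge\Big|\sqrt\lambda\int_0^te^{-\lambda(t-s)}dM_s\Big|\,dt .
\]
By scaling and the ergodic theorem, $O_\lambda(B)\to Tm$ in probability as $\lambda\to\infty$, for some $m>0$. For fixed $\ep$ we have $O_\lambda(L^\ep)\to0$ in probability. Indeed, this is clear for a compound Poisson process with drift, and $L^\ep$ differs from such a process by a martingale of arbitrarily small variance.

Let $c_k=\varrho^k$, with $\varrho$ so small that $(1+T)\sum_{k\ge1}c_k\le1$ and $\sum_{i>k}c_i\le mc_k/4$. On the real Hilbert space $H=\mathbb C\times l^2$, with elements $u=(z,u_1,u_2,\dots)$, take
\begin{gather*}
A=\mathrm{diag}(1,\lambda_1,\lambda_2,\dots),\qquad h=(1,0),\qquad b_1(u)=(z,0),\qquad\sigma=\big(0,(\sqrt{c_k})_k\big),\\
b_2(u)=\big(\sqrt{-1}\,\Theta(u)(1\wedge|z|)z,\,0\big),\qquad\Theta(u)=\sum_kc_k\big(1\wedge|u_k|\sqrt{\lambda_k/c_k}\,\big).
\end{gather*}
The function $\Theta$ is bounded by $1$ and is $1$-Lipschitz on $V$. Hence $\la b_2(u),u\ra=0$, $|b_2(u)|\le|u|^2$, and
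\[
\la b_2(u)-b_2(v),u-v\ra\le2\|u-v\|_V\,|v|\,|u-v| .
\]
All the hypotheses follow, provided that $1\le\lambda_k\uparrow\infty$. The solution is explicit, with $|z_t|=1$ and $\arg z_T=\sum_ic_iO_{\lambda_i}(M)\in[0,1]$.

Suppose that $\lambda_1,\dots,\lambda_{k-1}$ have been chosen. Subtracting the first $k-1$ terms from $\arg z_T$ shows that $\Psi_k=\sum_{i\ge k}c_iO_{\lambda_i}(M)$ is a Lipschitz function of the solution path in the uniform norm. Its Lipschitz constant $K_k$ does not depend on $\lambda_k,\lambda_{k+1},\dots$ Choose $\ep_k\le1/k$ with $k\,r(\ep_k)\le Tmc_k/(4K_k)$. Then choose $\lambda_k\ge k\vee\lambda_{k-1}$ so large that each of the events
\[
O_{\lambda_k}(B)\ge3Tm/4,\qquad O_{\lambda_k}(L^{\ep_k})\le Tm/4
\]
has probability at least $1-1/k$. On their intersection the two values of $\Psi_k$ differ by at least $Tmc_k/4$, which gives the claim.\qed

\begin{example}
Stochastic Burgers and Navier--Stokes equations
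\end{example}

For the Burgers equation, take $H=L^2(0,1)$, let $A=-\partial_\xi^2$ with Dirichlet conditions, and let $b_2(u)=\frac12\partial_\xi(u^2)$. For the Navier--Stokes equation on a smooth bounded planar domain, let $H$ be the usual space of divergence free fields. Let $A$ be the Stokes operator with no-slip conditions, shifted as in Section 2, and let $b_2(u)$ be the Leray projection of $-(u\cdot\nabla)u$.

In both cases $\la b_2(u),w\ra$ is a constant multiple of $\int(u\otimes u):\nabla w$, and $\la b_2(u),u\ra=0$. Since $H_s$ imbeds in the Sobolev space of order $2s$ for $0\le s\le1$, we have
\[
|u|_{L^4}\le C\|u\|_{1/4},\qquad|\nabla w|_{L^4}\le C\|w\|_{3/4}.
\]
H\"older's inequality now gives (A.3), and hence (A.2)(iii). Integration by parts gives
\[
|\la b_2(u)-b_2(v),u-v\ra|\le C|u-v|_{L^4}^2\|v\|_V\le\tfrac12\|u-v\|_V^2+C\|v\|_V^2|u-v|^2 .
\]
So (A.2) holds, and solutions exist by \cite{BLZ}.

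Suppose that near the origin $\nu$ has a density comparable to $|x|^{-1-\gamma}$, $0<\gamma<2$, as for stable and tempered stable processes. Then $\ep/\alpha(\ep)$ is comparable to $\ep^{\gamma/2}$, and the condition of Theorem \ref{lower} holds for small $\kappa$. Theorems \ref{rate} and \ref{lower} yield the following.

\begin{theorem}
For either equation, let $h\in H$, let $b_1,\sigma:H\to H$ be Lipschitz, and let $\nu$ be as above. Then the solutions can be coupled so that
\[
\sup_{t\le T}|X^\ep_t-X_t|_{L^2}=O_P\big(\ep^{\gamma/2}\log(1/\ep)\big).
\]
If $\sigma(h)\ne0$, no coupling achieves a smaller order.
\end{theorem}

\end{document}
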